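\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\NT}{\mathcal U_{NT}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{med}

\begin{document}

\title[The Poisson boundary of a cube complex group]{A short identification of the Poisson boundary of a CAT(0) cube complex group}
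\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act properly and cocompactly on an essential, strictly non-Euclidean \cat cube complex $X$. We give a short proof of the theorem of Nevo and Sageev that the closure $B(X)$ of the set of nonterminating ultrafilters is minimal, strongly proximal and uniquely stationary, and is a model of the Poisson boundary. The dynamical statements follow from L\'evy's zero-one law, applied with the halfspaces of a single cube. Maximality follows from an entropy inequality for a single median. The argument needs no strongly separated hyperplanes, no double ergodicity and no strip criterion. It identifies the Poisson boundary of every generating measure with finite logarithmic moment, whether or not its entropy is finite.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ acting properly and cocompactly on a \cat cube complex $X$ behaves in several respects like a uniform lattice in a semisimple Lie group. Much of the theory of such lattices passes through their action on the flag manifold, and Nevo and Sageev \cite{NS} found the cubical counterpart of that space. It is the closure $B(X)$, in the Roller compactification, of the set of nonterminating ultrafilters. When $X$ is essential and strictly non-Euclidean, it has the following properties.
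\begin{enumerate}
\item $B(X)$ is non-empty, and the action of $G$ on it is minimal and strongly proximal.
\item Each generating probability measure $\mu$ on $G$ has exactly one stationary measure $\nu$ on $B(X)$. This measure is carried by the nonterminating ultrafilters, and $(B(X),\nu)$ is a $\mu$-boundary.
\item If $\mu$ has finite logarithmic moment, then $(B(X),\nu)$ is the Poisson boundary of $(G,\mu)$.
\end{enumerate}
Our purpose is to give a short proof of all three statements; see Theorems \ref{thm:boundary} and \ref{thm:poisson}. The third is announced in this form in \cite{NS}, and proved there under the additional assumptions that $X$ is irreducible and $\mu$ has finite entropy. We need neither assumption. The results of \cite{NS} on amenability and Property A are a separate matter, which we do not discuss.

The original proof constructs nonterminating ultrafilters by induction, and shows by a case analysis that their sector neighbourhoods contain hyperplanes. It then verifies criteria of Margulis and of Guivarc'h and Le Page. For maximality it produces an open set of generic pairs of boundary points, and appeals to double ergodicity and to Kaimanovich's strip criterion \cite{K}. Later treatments cover more general actions. Kar and Sageev \cite{KaS}, Fern\'os \cite{Fe}, and Fern\'os, L\'ecureux and Math\'eus \cite{FLM} work in each irreducible factor with chains of strongly separated hyperplanes. The last two papers also rely on the ergodic properties of the product of the forward and backward Poisson boundaries. Maximality is obtained in \cite{Fe} from the strip criterion, for measures with finite entropy and finite logarithmic moment. Bader and Taller \cite{BT} prove unique stationarity and the $\mu$-boundary property for compact median algebras, using boundary pairs and a classification of balanced measures.

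The present proof rests on two observations. The first is that every halfspace containing a suitable base vertex contains one of finitely many test halfspaces, read off from a cube of top dimension. A stationary measure can be pushed almost entirely into each test halfspace, and L\'evy's zero-one law then forces the limit measures of the walk to be point masses at nonterminating ultrafilters. The topological statements in (1), including non-emptiness, come out as consequences. A maximal cube is also used in \cite{NS}, to construct an equicontinuous decomposition.

The second observation concerns a random group element $w$ and an independent random ultrafilter $\eta$. If $o$ is the base vertex, then $w$ is determined up to bounded ambiguity by the median $u$ of $o$, $w^{-1}o$ and $\eta$, together with its image $wu$. Since intervals grow polynomially, either of $w$ and $\eta$ nearly determines $u$. They are independent, so $u$ has little entropy. As $w\eta$ nearly determines $wu$, it nearly determines $w$, and this is what maximality requires. The same three intervals at a median are counted by Chatterji and Ruane \cite{CR} in their proof of the rapid decay property; for another connection between rapid decay and Poisson boundaries see \cite{ALSW}.

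For free semigroups, the sufficiency of a finite logarithmic moment is due to Forghani and Kaimanovich; see \cite{FT}. We do not know of an earlier proof for free groups, where cancellation occurs. In the complementary direction, \cite{CFFT} treats measures of finite entropy with no moment condition on hyperbolic and acylindrically hyperbolic groups. Some hypothesis on $\mu$ is needed in (3), even when $X$ is a tree \cite{CF}.

Apart from standard facts, we quote only the product decomposition, the flipping lemma and the existence of facing triples, all due to Caprace and Sageev \cite{CS}. They are among the preliminaries of \cite{NS} as well, and here they serve only to turn the hypothesis on $X$ into Lemma \ref{lem:disjoint}.

\section{Background on \cat cube complexes}

\subsection{Halfspaces and ultrafilters}
We refer to \cite{Sa} and \cite{Ro} for the facts in this subsection. Let $X$ be a locally finite \cat cube complex of finite dimension $D$. Each hyperplane bounds two complementary halfspaces $\fh$ and $\fh^*$. An \emph{ultrafilter} selects one halfspace from each such pair, in such a way that any halfspace containing a selected one is selected. With the product topology the ultrafilters form a compact metrizable space $\cU$, the \emph{Roller compactification}, in which the vertices of $X$ are dense.

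We identify a halfspace with the clopen set of ultrafilters that select it, and accordingly write $\alpha\in\fh$. There are countably many halfspaces, and their finite intersections form a basis for the topology of $\cU$. Two halfspaces $\fh,\fk$ are \emph{transverse} if each of $\fh,\fh^*$ meets each of $\fk,\fk^*$. A pairwise transverse family has at most $D$ members. The distance $d(x,y)$ between two vertices in the $1$-skeleton is the number of halfspaces containing $y$ but not $x$. We write $d(x,\fh)$ for the distance from $x$ to the nearest vertex of $\fh$.

\begin{definition}{\bf The boundary $B(X)$} \cite{NS}.
An ultrafilter $\alpha$ is \emph{nonterminating} if no halfspace is minimal among those containing $\alpha$. The set of these ultrafilters is denoted by $\NT$, and its closure in $\cU$ by $B(X)$.
\end{definition}

\subsection{Products, flipping and facing triples}
The complex $X$ is \emph{essential} if every halfspace contains vertices arbitrarily far from its complement. It is \emph{irreducible} if it is not a product, or equivalently, if its hyperplanes cannot be divided into two non-empty families with each member of one crossing each member of the other. There is a canonical decomposition $X=X_1\times\dots\times X_r$ into irreducible factors, which $\Aut(X)$ permutes \cite[Lemma 2.5 and Proposition 2.6]{CS}. Each halfspace of $X$ comes from exactly one factor. If $X$ is essential and has cocompact automorphism group, then the same holds for each $X_i$. An unbounded essential complex is \emph{strictly non-Euclidean} if no $X_i$ contains an $\Aut(X_i)$-invariant flat.

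\begin{theorem}\label{thm:CS}{\bf Flipping and facing triples} \cite[Theorems 4.7 and 7.2]{CS}.
Let $Y$ be an unbounded, essential, locally finite, finite-dimensional \cat cube complex.
\begin{enumerate}
\item If a group $\Gamma$ acts properly and cocompactly on $Y$, and some halfspace meets all of its $\Gamma$-translates, then an irreducible factor of $Y$ is quasi-isometric to $\RR$.
\item If $\Aut(Y)$ acts cocompactly and leaves no flat invariant, then $Y$ has three pairwise disjoint halfspaces.
\end{enumerate}
\end{theorem}

A factor as in (1) has an invariant flat. Indeed, its geodesic lines are all parallel, their union splits as $C\times\RR$ with $C$ bounded, and the line over the circumcentre of $C$ is invariant.

\emph{From now on, $X$ is essential and strictly non-Euclidean, and $G\subset\Aut(X)$ acts properly and cocompactly.} Thus every halfspace $\fh$ has a $G$-translate inside $\fh^*$, and every factor has three pairwise disjoint halfspaces.

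\subsection{Two properties of halfspaces}

\begin{lemma}\label{lem:disjoint}{\bf Disjoint translates.}
Every halfspace contains two disjoint translates of itself, and hence arbitrarily many pairwise disjoint ones.
\end{lemma}

\begin{proof}
Write $\fh\preceq\fk$ if $\fk$ contains a translate of $\fh$. This is a preorder; let $\sim$ be the associated equivalence relation. We have just seen that $\fh\sim\fh^*$ for all $\fh$. If $\fh\subset\fk$, then $\fh\preceq\fk\sim\fk^*\preceq\fh^*\sim\fh$. So any two halfspaces which are not transverse are equivalent. By irreducibility, all the halfspaces of one factor are equivalent.

Given $\fh$, take pairwise disjoint halfspaces $\fa,\fb,\fc$ from its factor. Each of $\fa$ and $\fb$ contains a translate of $\fh$, both lie in $\fc^*$, and $\fh$ contains a translate of $\fc^*$.
\end{proof}

Fix a cube of dimension $D$, and let the base vertex $o$ be one of its vertices.

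\begin{lemma}\label{lem:test}{\bf Test halfspaces.}
There is a finite family $\cA$ of halfspaces such that every halfspace containing $o$ properly contains a member of $\cA$.
\end{lemma}

\begin{proof}
Let $\cA_0$ consist of the $2D$ halfspaces whose hyperplanes cut the chosen cube. Suppose that $o\in\fh$ and $\fh\notin\cA_0$. Then $\fh$ contains all the vertices of the cube, so it meets every member of $\cA_0$. Since $\dim X=D$, it fails to be transverse to some $\fa\in\cA_0$. Hence $\fh^*$ is disjoint from $\fa$ or from $\fa^*$. This shows that every halfspace containing $o$ contains a member of $\cA_0$. To obtain $\cA$, replace each member of $\cA_0$ by a strictly smaller halfspace, using Lemma \ref{lem:disjoint}.
\end{proof}

\section{Generalities on boundaries}

We recall Furstenberg's framework; see \cite{Fu} and \cite{K}. Let $\mu$ be a \emph{generating} probability measure on $G$, that is, one whose support generates $G$ as a semigroup. Let $\omega=(g_1,g_2,\dots)$ be a sequence of independent elements with law $\mu$. We write $w_n=g_1\cdots g_n$ for the random walk, $\cF_n$ for the $\sigma$-algebra generated by $g_1,\dots,g_n$, and $\theta$ for the shift on sequences.

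A \emph{boundary variable} is a measurable function $\xi$ of $\omega$, with values in a standard Borel $G$-space, such that $\xi(\omega)=g_1\xi(\theta\omega)$ almost surely. In that case $w_n^{-1}\xi=\xi\circ\theta^n$ is independent of $\cF_n$ and has the same law $\nu$ as $\xi$. Thus for Borel sets $Z$,
\begin{equation}\label{eq:conditional}
\PP(\xi\in Z\mid\cF_n)=w_n\nu(Z)=\nu(w_n^{-1}Z).
\end{equation}

Let $B$ be a compact metrizable $G$-space. A probability measure $\nu$ on $B$ is \emph{stationary} if $\mu*\nu=\nu$. Such measures exist: for any probability measure $\lambda$ on $B$, every weak-$*$ limit point of $\frac1n\sum_{k=1}^n\mu^{*k}*\lambda$ is stationary. A stationary measure satisfies $\nu\ge\mu^{*k}(g)\,g\nu$ for all $k$ and $g$, so it is quasi-invariant. By martingale convergence, $w_n\nu$ converges almost surely to a probability measure $\nu_\omega$, and we have $\EE\,\nu_\omega=\nu$ and $\nu_\omega=g_1\nu_{\theta\omega}$.

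\begin{definition}{\bf Strong proximality, $\mu$-boundaries, maximality.}
\begin{enumerate}
\item The action on $B$ is \emph{minimal} if all orbits are dense. It is \emph{strongly proximal} if the orbit closure of each probability measure on $B$ contains a point mass.
\item $(B,\nu)$ is a \emph{$\mu$-boundary} if $\nu_\omega$ is almost surely a point mass $\delta_{\xi(\omega)}$. Then $\xi$ is a boundary variable with law $\nu$.
\item A $\mu$-boundary is the \emph{Poisson boundary} if it is maximal, meaning that every boundary variable is almost surely a measurable function of $\xi$.
\end{enumerate}
\end{definition}

L\'evy's zero-one law says that $\PP(E\mid\cF_n)\to1_E$ almost surely, for every event $E$ determined by $\omega$. We use it in the following form, where $p>0$ is a constant:
\begin{equation}\label{eq:levy}
\text{if }\ \PP(E\mid\cF_n)\ge p\ \text{ for all large }n,\ \text{ then }\ \PP(E)=1.
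\end{equation}

\section{Showing that $B(X)$ is a boundary}

This section is devoted to the dynamical part of the theorem of Nevo and Sageev. We work on the whole Roller compactification, and find $B(X)$ as the support of the stationary measure.

\begin{theorem}\label{thm:boundary}
Let $G\subset\Aut(X)$ act properly and cocompactly on an essential, strictly non-Euclidean \cat cube complex $X$. Then $B(X)$ is non-empty, and the action of $G$ on it is minimal and strongly proximal. Every generating probability measure $\mu$ on $G$ has a unique stationary measure $\nu$ on $\cU$. It satisfies $\nu(\NT)=1$ and $\supp\nu=B(X)$, and $(B(X),\nu)$ is a $\mu$-boundary.
\end{theorem}

Generating measures exist because $G$ is countable. Fix one, $\mu$.

\subsection{The limit measures are point masses}

\begin{proposition}\label{prop:dirac}
There is a unique stationary measure $\nu$ on $\cU$. It gives positive mass to each member of $\cA$, and $(\cU,\nu)$ is a $\mu$-boundary.
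\end{proposition}

\begin{proof}
Let $\nu$ be any stationary measure and let $0<\eps<1/2$. For $\fa\in\cA$, the halfspace $\fa^*$ has more than $1/\eps$ pairwise disjoint translates, and one of them has measure less than $\eps$. So there is $s_\fa\in G$ with
\[
s_\fa\nu(\fa)>1-\eps .
\]
In particular $\nu(\fa)>0$, by quasi-invariance. Since $\cA$ is finite, there are integers $k_\fa\ge1$ and a constant $p>0$ with $\mu^{*k_\fa}(s_\fa)\ge p$ for all $\fa\in\cA$.

Fix a halfspace $\fh$ and put $M_n=w_n\nu(\fh)$. As $\fh$ is clopen, $M_n\to\nu_\omega(\fh)$ almost surely. One of $w_n^{-1}\fh$ and $w_n^{-1}\fh^*$ contains $o$, and therefore contains some $\fa\in\cA$. Given $\cF_n$, with probability at least $p$ we have $w_{n+k_\fa}=w_ns_\fa$, and then
\[
M_{n+k_\fa}=s_\fa\nu(w_n^{-1}\fh)\notin[\eps,1-\eps].
\]
Hence \eqref{eq:levy} applies, for each $N$, to the event that $M_m\notin[\eps,1-\eps]$ for some $m\ge N$. It follows that $\nu_\omega(\fh)\notin(\eps,1-\eps)$ almost surely. Since $\eps$ is arbitrary and there are countably many halfspaces, almost surely $\nu_\omega$ gives every halfspace mass $0$ or $1$. It is therefore a point mass.

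If $\nu'$ is another stationary measure, apply this conclusion to $\frac12(\nu+\nu')$. We find that $\frac12(\nu_\omega+\nu'_\omega)$ is a point mass, so $\nu_\omega=\nu'_\omega$ almost surely. Taking expectations gives $\nu=\nu'$.
\end{proof}

From now on $\nu$ denotes this measure, and $\xi$ the boundary variable with $\nu_\omega=\delta_{\xi(\omega)}$.

\subsection{The support of the stationary measure}

\begin{lemma}\label{lem:null}\
\begin{enumerate}
\item $\nu(\NT)=1$.
\item For each $\eps>0$, only finitely many halfspaces $\fh$ with $o\notin\fh$ have $\nu(\fh)\ge\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a Borel set $Z\subset\cU$ \emph{thin} if each of its translates is disjoint from some member of $\cA$. For such a set \eqref{eq:conditional} gives
\[
\PP(\xi\notin Z\mid\cF_n)\ge\min_{\fa\in\cA}\nu(\fa)>0 ,
\]
so $\nu(Z)=0$ by \eqref{eq:levy}.

(1) The complement of $\NT$ is the union of the countably many sets
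\[
Z_\fh=\fh\setminus\bigcup_{\fk\subsetneq\fh}\fk .
\]
Some $\fa\in\cA$ is properly contained in $\fh$ or in $\fh^*$, and in both cases $\fa$ is disjoint from $Z_\fh$. Since $gZ_\fh=Z_{g\fh}$, each $Z_\fh$ is thin.

(2) Suppose that there are infinitely many. Two halfspaces which miss $o$ are transverse, disjoint or nested. An infinite family of our halfspaces cannot be pairwise transverse, since $D<\infty$, nor pairwise disjoint, since $\nu$ is finite. By Ramsey's theorem, infinitely many of them, $\fh_1,\fh_2,\dots$, are pairwise nested. Their intersection $Z$ then has $\nu(Z)\ge\eps$.

On the other hand, let $g\in G$. Only finitely many $\fh_j$ contain the vertex $g^{-1}o$, so $o\in g\fh_j^*$ for some $j$. This halfspace contains a member of $\cA$ and is disjoint from $gZ$. Thus $Z$ is thin, a contradiction.
\end{proof}

\begin{proposition}\label{prop:support}
The support of $\nu$ is $B(X)$.
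\end{proposition}

\begin{proof}
Lemma \ref{lem:null}(1) gives $\supp\nu\subset B(X)$. For the reverse inclusion, let $U=\fh_1\cap\dots\cap\fh_m$ be a basic neighbourhood of a point $\alpha\in\NT$. We must show that $\nu(U)>0$.

By Lemma \ref{lem:null}(2), there is an integer $R\ge1$ such that $\nu(\fk)<1/m$ for every halfspace $\fk$ with $d(o,\fk)\ge R$. By cocompactness, there is an integer $c$ such that every vertex is within distance $c$ of $Go$. Since $\alpha$ is nonterminating, each $\fh_i$ begins a strictly descending chain of $R+c$ halfspaces containing $\alpha$. The intersection of these $m$ chains is a neighbourhood of $\alpha$, so it contains a vertex $v$, and $d(v,\fh_i^*)\ge R+c$ for all $i$.

Choose $g\in G$ with $d(go,v)\le c$. Then $d(o,g^{-1}\fh_i^*)\ge R$, so $g\nu(\fh_i^*)<1/m$ for all $i$. Hence $g\nu(U)>0$, and $\nu(U)>0$ by quasi-invariance.
\end{proof}

\subsection{Minimality and strong proximality}
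What remains is the usual passage from mean proximality to strong proximality; compare \cite{Fu}.

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
The assertions about $\nu$ have been proved, and they imply that $B(X)\ne\emptyset$. Let $\lambda$ be a probability measure on $\cU$, let $U$ be a clopen neighbourhood of a point $b\in B(X)$, and let $\eps>0$. As $\nu(U)>0$, we have $w_n\nu(U)\to1$ with positive probability. So $g\nu(U)>1-\eps$ for some $g\in G$. By uniqueness of the stationary measure, $\frac1n\sum_{k=1}^n\mu^{*k}*\lambda\to\nu$. Thus $g\nu(U)$ is a limit of averages of the numbers $gs\lambda(U)$ with $s\in G$, and one of these numbers exceeds $1-\eps$.

Therefore $\delta_b$ lies in the orbit closure of $\lambda$, for every $b\in B(X)$. This proves strong proximality, and the case where $\lambda$ is a point mass proves minimality.
\end{proof}

\section{Intervals and entropy}

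\subsection{The growth of intervals}
The \emph{interval} $[\alpha,\beta]\subset\cU$ is the intersection of all halfspaces containing both $\alpha$ and $\beta$. The \emph{median} $\med(\alpha,\beta,\gamma)$ is the ultrafilter selecting the halfspaces that contain at least two of the three points. It lies in all three intervals between them. For vertices $x$ and $y$, the interval $[x,y]$ consists of the vertices on the geodesics from $x$ to $y$ in the $1$-skeleton. We put $|v|=d(o,v)$ for a vertex $v$, and $|g|=|go|$ for $g\in G$.

The next lemma and its proof come from the embedding theorem for intervals in \cite{BCGNW}.

\begin{lemma}\label{lem:growth}
For every $\alpha\in\cU$ and every integer $r\ge0$, the interval $[o,\alpha]$ contains at most $(r+1)^D$ vertices $v$ with $|v|\le r$.
\end{lemma}

\begin{proof}
Any two halfspaces containing $\alpha$ but not $o$ are nested or transverse. By Dilworth's theorem \cite{Di}, these halfspaces can be partitioned into at most $D$ chains. A vertex $v\in[o,\alpha]$ is determined by the set of those among them that contain it. This set has $|v|$ elements and is closed upwards, so it is determined by the number of its elements in each chain.
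\end{proof}

\subsection{The entropy of a median}
For a countably valued random variable $u$ and any random variable $A$, let $H(u\mid A)\in[0,\infty]$ be the mean Shannon entropy of the conditional law of $u$ given $A$. Let $I$ denote mutual information. We use the monotonicity properties and chain rules for $H$ and $I$, which hold with values in $[0,\infty]$; see \cite{Gr}.

\begin{lemma}\label{lem:entropy}\
\begin{enumerate}
\item If a random vertex $v$ and a random ultrafilter $\alpha$ satisfy $v\in[o,\alpha]$, then
\[
H(v\mid\alpha)\le(D+2)\,\EE\log(1+|v|)+\log2 .
\]
\item If $A$ and $B$ are independent, then $H(u)\le H(u\mid A)+H(u\mid B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:growth}, the weights $q(x)=\frac12(1+|x|)^{-D-2}$ of the vertices $x\in[o,\alpha]$ have sum at most $\frac12\sum_{r\ge0}(1+r)^{-2}<1$. Gibbs' inequality, applied to the conditional law of $v$, gives $H(v\mid\alpha)\le-\EE\log q(v)$.

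(2) This inequality is standard in information theory. We have $H(u)=H(u\mid A)+I(u;A)$, and since $I(B;A)=0$,
\[
I(u;A)\le I\big((u,B);A\big)=I(B;A)+I(u;A\mid B)\le H(u\mid B).\qedhere
\]
\end{proof}

Let $K$ be the largest order of a vertex stabilizer in $G$. It is finite because the action is proper and cocompact.

\begin{proposition}\label{prop:median}{\bf The median inequality.}
If $w\in G$ and $\eta\in\cU$ are independent random elements, then
\[
H(w\mid w\eta)\le3(D+2)\,\EE\log(1+|w|)+\log(8K).
\]
\end{proposition}

\begin{proof}
Let $u=\med(o,w^{-1}o,\eta)$, so that $wu=\med(wo,o,w\eta)$. Both are vertices, and $|u|+|wu|=|w|$. Moreover,
\[
u\in[o,w^{-1}o],\qquad u\in[o,\eta],\qquad wu\in[o,w\eta].
\]
By Lemma \ref{lem:entropy}(1), each of $H(u\mid w)$, $H(u\mid\eta)$ and $H(wu\mid w\eta)$ is at most
\[
L=(D+2)\,\EE\log(1+|w|)+\log2 .
\]
By Lemma \ref{lem:entropy}(2), $H(u)\le2L$. Finally, the pair $(u,wu)$ leaves at most $K$ possibilities for $w$, so
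\[
H(w\mid w\eta)\le H(u)+H(wu\mid w\eta)+\log K\le3L+\log K.\qedhere
\]
\end{proof}

\section{Maximality of $B(X)$}

\subsection{The conditional entropy criterion}
The following criterion is due to Kaimanovich \cite{K} when $\mu$ has finite entropy. It is also known that finite conditional entropy suffices; see \cite{KS} and \cite[\S4]{FT}. We include the short proof.

\begin{proposition}\label{prop:criterion}
Let $\xi$ be a boundary variable with $H(g_1\mid\xi)<\infty$ and $H(w_n\mid\xi)/n\to0$. Then every boundary variable $\zeta$ is almost surely a measurable function of $\xi$.
\end{proposition}

\begin{proof}
Put $W_n=(g_1,\dots,g_n)$ and $\zeta_n=w_n^{-1}\zeta$. The pair $(g_{n+1},\zeta_n)$ is independent of $W_n$ and has the law of $(g_1,\zeta)$. Therefore
\begin{align*}
H(g_{n+1}\mid W_n,\zeta)&=H(g_{n+1}\mid W_n,\zeta_n)=H(g_1\mid\zeta),\\
H(W_n\mid w_n,\zeta)&=H(W_n\mid w_n,\zeta_n)=H(W_n\mid w_n).
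\end{align*}
Expanding $H(W_n\mid\zeta)$ by the chain rule in two ways, we get
\begin{equation}\label{eq:chain}
nH(g_1\mid\zeta)=H(W_n\mid\zeta)=H(w_n\mid\zeta)+H(W_n\mid w_n).
\end{equation}
This holds for every boundary variable, in particular for $\xi$ and for the pair $(\xi,\zeta)$. In these two cases all the terms are finite, and subtraction gives
\[
0\le H(g_1\mid\xi)-H(g_1\mid\xi,\zeta)\le\tfrac1nH(w_n\mid\xi)\longrightarrow0 .
\]
By \eqref{eq:chain}, $H(W_n\mid\xi)=H(W_n\mid\xi,\zeta)<\infty$ for every $n$, so $W_n$ and $\zeta$ are conditionally independent given $\xi$. That is, $\PP(\zeta\in Z\mid\xi,W_n)=\PP(\zeta\in Z\mid\xi)$ for every Borel set $Z$. The left side tends to $1_Z(\zeta)$ as $n\to\infty$, so $\zeta$ is measurable with respect to $\xi$, up to null sets.
\end{proof}

\subsection{Identification of the Poisson boundary}
The measure $\mu$ has \emph{finite logarithmic moment} if $\sum_g\mu(g)\log(1+|g|)<\infty$. Since the orbit map is a quasi-isometry, replacing $|g|$ by a word length gives the same condition.

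\begin{theorem}\label{thm:poisson}
Let $G\subset\Aut(X)$ act properly and cocompactly on an essential, strictly non-Euclidean \cat cube complex $X$. Let $\mu$ be a generating probability measure on $G$ with finite logarithmic moment, and let $\nu$ be its stationary measure on $B(X)$. Then $(B(X),\nu)$ is the Poisson boundary of $(G,\mu)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:boundary}, $(B(X),\nu)$ is a $\mu$-boundary; let $\xi$ be its boundary variable. The elements $w_n$ and $w_n^{-1}\xi$ are independent, so Proposition \ref{prop:median} gives
\[
H(w_n\mid\xi)\le3(D+2)\,\EE\log(1+|w_n|)+\log(8K).
\]
In particular $H(g_1\mid\xi)<\infty$. Put $\ell_i=\log(1+|g_i|)$. Since $|w_n|\le|g_1|+\dots+|g_n|$, for every $T>0$ we have
\[
\EE\log(1+|w_n|)\le\log n+\EE\max_{i\le n}\ell_i\le\log n+T+n\,\EE(\ell_1-T)^+ .
\]
As $\ell_1$ is integrable, $\EE(\ell_1-T)^+\to0$ when $T\to\infty$. Hence $H(w_n\mid\xi)/n\to0$, and Proposition \ref{prop:criterion} completes the proof.
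\end{proof}

\end{document}
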